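\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\Log}{Log}

\title{Riemannian Centerpoints and the Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rusciano proved that an absolutely continuous probability measure on an $n$-dimensional Hadamard manifold has a $\frac1{n+1}$-centerpoint. We show that no curvature bound is needed. The conclusion holds for every Borel probability measure on every complete manifold with a convex exhaustion function and non-zero Euler characteristic. For $n\ge3$, neither hypothesis can be dropped, even if $\frac1{n+1}$ is replaced by an arbitrarily small constant. There are counterexamples on $\R^n$ and on every closed manifold of Euler characteristic zero. Thus a closed manifold of dimension at least three satisfies the centerpoint theorem for all metrics exactly when its Euler characteristic is non-zero.
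\end{abstract}

\section{Overview}
\subsection{Introduction}

A centerpoint of a probability distribution is a point at which every halfspace carries a definite share of the mass. Such points serve as medians in statistics and as query points for cutting plane methods. In $\R^n$, Helly's theorem guarantees a share of $\frac1{n+1}$, and this is optimal \cite{Rado,Grunbaum}.

On a Riemannian manifold, the halfspaces produced by subgradients are images of tangent halfspaces under the exponential map. They are rarely convex, so Helly's theorem does not apply to them. Rusciano nevertheless recovered the Euclidean constant in non-positive curvature, using Brouwer's theorem. We record his result, since it is the one we improve.

\begin{theorem}[\cite{Rusciano}]\label{thm:old}
On a Hadamard manifold of dimension $n$, every absolutely continuous probability measure has a $\frac1{n+1}$-centerpoint.
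\end{theorem}

Jiang, Chang and Mostajeran \cite{JCM} apply Theorem \ref{thm:old} to smoothed measures. They obtain a centerpoint theorem for the horospherical depth of any Borel measure on a Hadamard manifold. Louvet and Paindaveine \cite{LP} bound a metric version of halfspace depth in terms of Helly numbers, which they compute for Euclidean spaces, hyperbolic spaces and round spheres. The conclusion of Theorem \ref{thm:old}, however, makes sense on every complete Riemannian manifold. Is it always true, perhaps with a smaller constant?

Our first result, proved in Section \ref{sec:existence}, removes the assumptions on curvature and on the measure. The terms are defined in Section \ref{sec:defs}.

\begin{theorem}\label{thm:existence}
Let $M$ be a complete Riemannian manifold of dimension $n$ that has a convex exhaustion function, and suppose $\chi(M)\neq0$. Then every Borel probability measure on $M$ has a $\frac1{n+1}$-centerpoint. In particular, this holds for every metric on a closed manifold with $\chi(M)\ne0$.
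\end{theorem}

This contains Theorem \ref{thm:old}, because the squared distance to a point of a Hadamard manifold is a convex exhaustion function. It also covers complete non-compact manifolds of positive curvature \cite{GW}. The constant is optimal already in $\R^n$.

The second result shows that without either hypothesis, no positive constant survives. Its proof takes up most of the paper.

\begin{theorem}\label{thm:failure}
Let $n\ge3$ and $\beta>0$. Let $M$ be $\R^n$, or any closed $n$-manifold with $\chi(M)=0$. Then $M$ carries a smooth complete metric of bounded curvature, and a probability measure with a smooth compactly supported density, for which there is no $\beta$-centerpoint.
\end{theorem}

Together, the two theorems settle the question for closed manifolds of dimension at least three.

\begin{corollary}\label{cor:closed}
For a closed manifold $M$ of dimension $n\ge3$, the following are equivalent.
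\begin{enumerate}
\item $\chi(M)\neq0$.
\item For every metric on $M$, every Borel probability measure has a $\frac1{n+1}$-centerpoint.
\item There is $\beta>0$ such that, for every metric on $M$, every absolutely continuous probability measure has a $\beta$-centerpoint.
\end{enumerate}
\end{corollary}

For example, the centerpoint theorem holds for every metric on $S^4$, and fails for some metric on each closed $3$-manifold.

The proof of Theorem \ref{thm:existence} adapts an idea from voting theory. Greenberg \cite{Greenberg} found the threshold $\frac n{n+1}$ for supermajority equilibria in convex sets. Schofield \cite{Schofield1,Schofield2} developed a local version for preferences on manifolds, in which the Euler characteristic plays the same role as here. A converse is easier when the preferences can be chosen freely. The difficulty in Theorem \ref{thm:failure} is that they must all be distance functions of a single metric.

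\subsection{Definitions and Notation}\label{sec:defs}

Manifolds are smooth, connected and without boundary, and metrics are smooth and complete. We write $d$ for the Riemannian distance and $\chi$ for the Euler characteristic. For $x,y\in M$, let
\[
\Log_x(y)=\{\xi\in T_xM : \exp_x\xi=y,\ |\xi|=d(x,y)\}.
\]

\begin{definition}
The open \textbf{halfspace} at $x$ with normal $u\in T_xM$ is
\[
H_x(u)=\{y\in M : \langle \xi,u\rangle<0 \text{ for all } \xi\in\Log_x(y)\}.
\]
A point $x$ is a $\beta$-\textbf{centerpoint} of a probability measure $\mu$ if $\mu(H_x(u))\le1-\beta$ for every $u\in T_xM$.
\end{definition}

Thus $y\in H_x(u)$ when $y\ne x$ and every minimizing geodesic $c$ from $y$ to $x$ arrives with $\langle c',u\rangle>0$. On a Hadamard manifold these are the definitions of \cite{Rusciano}. In general, replacing ``all'' by ``some'' changes $H_x(u)$ only within the cut locus of $x$. This makes no difference for absolutely continuous measures, such as those in Theorem \ref{thm:failure}.

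Since a limit of minimizing geodesics is minimizing,
\begin{equation}\label{eq:open}
\{(x,u,y): y\in H_x(u)\}\ \text{ is open in } TM\times M .
\end{equation}

\begin{definition}
A \textbf{convex exhaustion function} is a smooth function $f:M\to\R$ that is convex along geodesics and has compact sublevel sets.
\end{definition}

On a closed manifold, the constants are convex exhaustion functions.

\subsection{Overview and Conclusion}

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:existence} proves Theorem \ref{thm:existence}.
\item Section \ref{sec:failure} constructs the metrics of Theorem \ref{thm:failure}.
\item Appendix \ref{app} states the standard tools we use, and constructs a closed curve needed in Section \ref{sec:failure}.
\end{itemize}

Some restriction on the dimension is necessary in Corollary \ref{cor:closed}. On a circle, a minimizer of the mean distance is a $\frac12$-centerpoint. The only closed manifolds that we leave undecided are the torus and the Klein bottle. We do not classify non-compact manifolds. It would also be interesting to know which curvature assumptions restore centerpoints when $\chi(M)=0$.

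\section{Existence of Centerpoints}\label{sec:existence}

If there is no centerpoint, each point has a direction favored by more than $\frac n{n+1}$ of the mass. Any $n+1$ such majorities overlap. In dimension $n$, this is enough to glue the directions into a vector field without zeros.

\begin{proposition}\label{prop:domain}
Let $\mu$ be a Borel probability measure on a complete Riemannian $n$-manifold. Let $D$ be a compact domain with smooth, possibly empty, boundary and outer normal $\nu$. Suppose that $\chi(D)\ne0$ and that $\mu(H_x(\nu(x)))>\frac n{n+1}$ for all $x\in\partial D$. Then $D$ contains a $\frac1{n+1}$-centerpoint of $\mu$.
\end{proposition}

\begin{proof}
Suppose it does not. For each $x\in D$ choose $u_x$ with $\mu(H_x(u_x))>\frac n{n+1}$, taking $u_x=\nu(x)$ on $\partial D$. Choose a compact set $C_x\subset H_x(u_x)$ with $\mu(C_x)>\frac n{n+1}$, and extend $u_x$ to a smooth vector field $X_x$. By \eqref{eq:open}, the point $x$ has a neighborhood $U_x$ in $D$ such that
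\[
C_x\subset H_{x'}(X_x(x'))\qquad\text{for all }x'\in U_x .
\]
Shrink $U_x$ so that it misses $\partial D$ if $x$ is interior, and so that $X_x$ points outward along $U_x\cap\partial D$ otherwise.

Since $D$ has covering dimension $n$, this cover has a finite open refinement in which every point lies in at most $n+1$ sets. Let $(\zeta_\alpha)$ be a smooth partition of unity subordinate to the refinement, with $\zeta_\alpha$ supported in $U_{x_\alpha}$. The field $X=\sum_\alpha\zeta_\alpha X_{x_\alpha}$ points outward along $\partial D$.

At any $x\in D$, at most $n+1$ of the $\zeta_\alpha$ are non-zero. The corresponding sets $C_{x_\alpha}$ have complements of mass less than $\frac1{n+1}$, so they share a point $y$. For $\xi\in\Log_x(y)$, every non-zero term of $\langle\xi,X(x)\rangle$ is negative. Hence $X$ has no zeros, and the Poincar\'e--Hopf theorem gives $\chi(D)=0$, a contradiction.
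\end{proof}

\begin{proof}[Proof for Theorem \ref{thm:existence}]
Let $f$ be a convex exhaustion function. Choose $t>\min f$ with $\mu(\{f<t\})>\frac n{n+1}$, and put $D=\{f\le t\}$. If $f(y)<f(x)$ and $\xi\in\Log_x(y)$, convexity gives
\[
\langle\xi,\nabla f(x)\rangle\le f(y)-f(x)<0 .
\]
So $f$ has no critical points above its minimum. Therefore $D$ is a compact smooth domain and a deformation retract of $M$, whence $\chi(D)\ne0$. The same inequality shows that $\{f<t\}\subset H_x(\nu(x))$ for $x\in\partial D$. Now apply Proposition \ref{prop:domain}.
\end{proof}

If $\mu$ is concentrated on a closed convex subset of a Hadamard manifold, its centerpoints lie in that subset. Indeed, at any other point some halfspace contains the whole subset \cite{Rusciano}.

\section{Manifolds Without Centerpoints}\label{sec:failure}

In this section $n\ge3$. We speak of the \emph{Euclidean case} if $M=\R^n$, and of the \emph{closed case} if $M$ is closed with $\chi(M)=0$.

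\begin{proposition}\label{prop:sources}
There is an integer $K$, depending only on $M$, with the following property. For every $N\ge2$ there are a complete metric of bounded curvature on $M$ and non-empty open sets $Y_1,\dots,Y_N$ such that each $x\in M$ has a vector $u\in T_xM$ with $Y_j\subset H_x(u)$ for all but at most $K$ indices $j$.
\end{proposition}

\begin{proof}[Proof for Theorem \ref{thm:failure}]
Take $N>K/\beta$, and let $\mu$ be the average of $N$ smooth probability densities, the $j$-th compactly supported in $Y_j$. At every point, some halfspace has mass at least $1-K/N>1-\beta$.
\end{proof}

Here is the idea behind Proposition \ref{prop:sources}. A function cannot increase all the way around a circle, but a sawtooth increases except on a short arc. Among $N$ sawtooth functions that are out of phase, all but one increase at any given point. We make the distance functions from $N$ sources behave in this way.

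Each source lies on a \emph{wire}, a curve along which travel is very cheap. The wavefront therefore leaves the whole wire at almost the same time. It then crosses a \emph{lens}, which delays it by a sawtooth function. Beyond the lens, motion parallel to the wire is very expensive, so the pattern is preserved. This already works on $\R^n$. In the closed case, we insert the construction into a thin tube around a curve that nearly fills $M$.

\subsection{The sawtooth functions}\label{sec:saw}

Fix $N$ and a smooth $1$-periodic function $\saw:\R\to[0,\infty)$ whose derivative equals $1$ outside $\Z+[0,\frac1{2N}]$. For any $t\in\R$, all but at most one $j\in\{1,\dots,N\}$ satisfy
\begin{equation}\label{eq:saw}
\saw'(t'+j/N)=1\qquad\text{whenever } |t'-t|\le \tfrac1{8N}.
\end{equation}

In the Euclidean case, put $\T=\R$, $k=1$ and $\varphi_j(\theta)=\saw(\theta+j/N)$.

In the closed case, take the metric $g_0$ and the unit vector field $v$ of Lemma \ref{lem:curve}. Cover $M$ by flow boxes of $v$, and let $k$ be their number; it does not depend on $N$. On the $\alpha$-th box choose a function $t_\alpha$ with $vt_\alpha=1$. Let $(\zeta_\alpha)$ be a subordinate partition of unity, and define
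\[
\psi_j=\frac{2\eta}{m}\sum_\alpha\zeta_\alpha\,\saw(mt_\alpha+j/N).
\]
Then $v\psi_j=2\eta\big(\sum_\alpha\zeta_\alpha\saw'(mt_\alpha+j/N)+O(1/m)\big)$. Fix $m$ so large that the error term is at most $\frac12$. Then fix $\eta>0$ so small that every $\psi_j$ is $\frac18$-Lipschitz. By \eqref{eq:saw} and compactness, there is $r>0$ such that for each $q\in M$,
\begin{equation}\label{eq:psi}
v\psi_j\ge\eta\ \text{ on the $g_0$-ball of radius $r$ about $q$, for all but at most $k$ indices $j$.}
\end{equation}
Let $C_0=\max|\nabla v|$, and fix $L>0$ with
\begin{equation}\label{eq:L}
5L<r,\qquad (2+4C_0)L<\eta .
\end{equation}
Lemma \ref{lem:curve} gives an embedded unit speed curve $\gamma:\T\to M$, where $\T$ is a circle. It has trivial normal bundle, satisfies $|\gamma'-v|\le L$, and passes within $L$ of every point. Put $\varphi_j=\psi_j\circ\gamma$, so that $\varphi_j'\ge (v\psi_j)\circ\gamma-L$.

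In both cases the $\varphi_j$ are smooth, non-negative and periodic. We will prove Proposition \ref{prop:sources} with $K=k+4$.

\subsection{The metric}

Let $B_1$ be $\R^{n-1}$ in the Euclidean case and the unit sphere $S^{n-1}$ in the closed case. A \emph{line} in $B_1$ means a straight line or a great circle. Given points $p_0,\dots,p_N\in B_1$, call an index $j\ge1$ \emph{shadowed} at $p$ if some $p_i$ with $i\notin\{0,j\}$ lies on a minimizing geodesic from $p_j$ to $p$.

\begin{lemma}\label{lem:points}
There are points $p_0,\dots,p_N\in B_1$, of norm $1$, and unit vectors $e_i\in T_{p_i}B_1$ with these properties.
\begin{enumerate}
\item[(a)] No three of the points lie on a line. On the sphere, no two are antipodal.
\item[(b)] For $j\neq i$, the minimizing geodesic from $p_j$ to $p_i$ arrives with positive $e_i$-component.
\item[(c)] At any $p\notin\{p_1,\dots,p_N\}$, at most four indices are shadowed.
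\end{enumerate}
\end{lemma}

\begin{proof}
Take the points on the unit circle of $\R^2\subset\R^{n-1}$, or on a small circle of $S^2\subset S^{n-1}$. Let $e_i$ be the outer normal of the circle. This gives (a) and (b).

Choose the points one at a time so that three of the lines $p_ip_j$ never meet, except at the points themselves and, on the sphere, their antipodes. Only finitely many positions are excluded at each step.

If $j$ is shadowed at $p$ by $p_i$, then $p$ lies on the line $p_ip_j$. This proves (c) when $p$ is on at most two such lines. By (a), nothing is shadowed at $p_0$. Finally, suppose $p=-p_l$ on the sphere. Then $l\in\{i,j\}$ by (a), and $l=i$ is impossible because minimizing geodesics have length at most $\pi$. So only $j=l$ can be shadowed.
\end{proof}

The metric depends on a large parameter $R$. From now on, $O(\cdot)$ and $o(\cdot)$ refer to $R\to\infty$, with all the preceding choices fixed. Put
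\[
\kappa=R^{-1/2},\qquad \lambda=R^{2/3}.
\]
Let $(B,g_B)$ be $B_1$ dilated by the factor $R$. Let $z_i=Rp_i$, and let $\rho_i$ be the distance in $B$ from $z_i$.

Choose a smooth function $\ell:B\to[1/R,R]$ with $|\nabla\log\ell|\le\kappa$ as follows. Near $z_i$, for $i\ge1$, it equals $\cosh(\kappa\rho_i)/R$ until this value reaches $R/2$, and then it increases to $R$. It equals $R$ wherever $\rho_i\ge\lambda/2$ for all $i\ge1$. This is possible because $\kappa^{-1}\log R=o(\lambda)$.

Choose also a smooth function $b\ge0$ supported in $[\lambda,2\lambda]$, with $\int b=1$, $b=O(1/\lambda)$ and $b'=O(1/\lambda^2)$. On $\T\times B$, with coordinates $(\theta,z)$, define
\begin{equation}\label{eq:metric}
g=(1+V)^2g_B+\ell(z)^2\,d\theta^2,\qquad V(\theta,z)=\sum_{i=1}^N\varphi_i(\theta)\,b(\rho_i(z)).
\end{equation}
For $i\ge1$, the $i$-th wire is $\T\times\{z_i\}$, and the $i$-th lens is the region $\lambda\le\rho_i\le2\lambda$. Let $Y_j$ be the open $g$-ball of radius $R^{-2}$ about $(0,z_j)$.

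\paragraph{The Euclidean case.}
Here $\T\times B=\R^n$, and \eqref{eq:metric} is the required metric. It is complete, periodic in $\theta$, and flat outside the cylinder $|z|\le3R/2$, so its curvature is bounded. We call the whole space the \emph{chamber}.

\paragraph{The closed case.}
Take Fermi coordinates $(\theta,\omega)$, with $\omega\in\R^{n-1}$, on a tubular neighborhood of $\gamma$. Put $a=1/R$. Identify the disc $\{|\omega|\le a\}$ with the disc $\{z\in B:\rho_0(z)\ge a\}$ by a diffeomorphism. Define a smooth metric $g$ on $M$ in three regions.
\begin{itemize}
\item On the \emph{chamber} $\{|\omega|<a\}$, use \eqref{eq:metric}.
\item On the \emph{collar} $\{a\le|\omega|\le3a\}$, interpolate in two steps. For $a\le|\omega|\le2a$, pass from $g_B+R^2d\theta^2$ to $|d\omega|^2+d\theta^2$ by a metric of the form $h+\Lambda^2d\theta^2$. Here the metric $h$ on the shell and the function $\Lambda\ge1$ do not depend on $\theta$, and $h$ has diameter $O(a)$. For $2a\le|\omega|\le3a$, pass from $|d\omega|^2+d\theta^2$ to $g_0$ using a cutoff function of $|\omega|$.
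\item On the remainder of $M$, the \emph{exterior}, use $g_0$.
\end{itemize}
The union of the collar and the exterior is the \emph{core}. We set $z=z_0$ on the core.

Define $\pi:M\to M$ to be the identity on the exterior and to send $(\theta,\omega)$ to $\gamma(\theta)$ for $|\omega|\le2a$. In between, it sends $(\theta,\omega)$ to $(\theta,3(|\omega|-2a)\omega/|\omega|)$. For large $R$, the construction gives the following.
\begin{enumerate}
\item[(G1)] Points of the collar with the same $\theta$ are at distance $o(1)$, and the core has diameter $O(1)$.
\item[(G2)] Within a fixed distance of the collar, $|d\theta|$ and the Lie derivative $\mathcal L_{\partial_\theta}g$ are bounded uniformly in $R$. (The cutoff function does not depend on $\theta$.)
\item[(G3)] On the core, and on the part of the chamber where $\ell=R$, the map $\pi:(M,g)\to(M,g_0)$ multiplies lengths by at most $4$.
\end{enumerate}

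\subsection{Minimizing geodesics}

Fix $j$ and let $R\to\infty$ along a sequence. For each $R$, take any $x\in M$, any $y\in Y_j$, and any unit speed minimizing geodesic $c:[0,T]\to M$ from $y$ to $x$. In the Euclidean case assume $|z(x)|\le2R$. Then $c$ stays in this cylinder, since a geodesic that leaves it never returns.

Write $\theta(s)$ and $z(s)$ for the coordinates of $c(s)$, and put $\rho(s)=\rho_j(z(s))$. Norms of $z'$ are taken in $g_B$. In the chamber, define
\[
w=\ell\theta',\qquad J=\langle c',\partial_\theta\rangle=\ell^2\theta',
\]
so that $(1+V)^2|z'|^2+w^2=1$. The geodesic equations there are
\begin{equation}\label{eq:geo}
J'=(1+V)\,\partial_\theta V\,|z'|^2,\qquad
\frac{D}{ds}\big((1+V)^2z'\big)=(1+V)|z'|^2\,\nabla V+w^2\,\nabla\log\ell .
\end{equation}
On the lenses we have $\ell=R$, $\partial_\theta V=O(1/\lambda)$ and $\nabla V=O(1/\lambda^2)$. Elsewhere $V=0$. Hence
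\begin{equation}\label{eq:slow}
|w'|\le\kappa|w|+O(1/R),\qquad \Big|\frac{Dz'}{ds}\Big|\le\kappa w^2+O(1/R).
\end{equation}

We first show that the projection of $c$ to $B$ is nearly minimizing.

\begin{lemma}\label{lem:length}
For $0\le s\le t\le T$,
\begin{equation}\label{eq:excess}
t-s\le\rho(t)-\rho(s)+
\begin{cases}
O(1)&\text{in the closed case,}\\
|\theta(t)-\theta(s)|/R+O(\sqrt R)&\text{in the Euclidean case.}
\end{cases}
\end{equation}
In both cases,
\begin{equation}\label{eq:straight}
\rho(s)+d_B(z(s),z(T))\le\rho(T)+O(\sqrt R).
\end{equation}
\end{lemma}

\begin{proof}
To reach a point $x'$ from $y$, follow the $j$-th wire and then a minimizing geodesic of $B$ at constant $\theta$. Each lens that is crossed adds $O(1)$ to the length. In the closed case, we use (G1) to enter or cross the core. This gives
\[
d(y,x')\le\rho_j(z(x'))+O(1)\qquad\text{or}\qquad d(y,x')\le\rho_j(z(x'))+|\theta(x')|/R+O(1)
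\]
in the closed and Euclidean cases respectively.

For the lower bounds, we have $d(x',x'')\ge d_B(z(x'),z(x''))-2a$ in the closed case. In the Euclidean case, put $A=(1-(R\ell)^{-2})^{1/2}$. By Cauchy--Schwarz, any curve has speed at least $|\theta'|/R+A|z'|$. At distance $\tau$ in $B$ from $z(x')$,
\[
1-A\le(R\ell)^{-2}\le4R^{-4}+4\sum_{i=1}^Ne^{-2\kappa|\tau-\rho_i(z(x'))|}.
\]
The integral of the right side over $0\le\tau\le4R$ is $O(\sqrt R)$. So for $x',x''$ in the cylinder $|z|\le2R$,
\[
d(x',x'')\ge d_B(z(x'),z(x''))+|\theta(x')-\theta(x'')|/R-O(\sqrt R).
\]

To get \eqref{eq:excess}, apply the upper bound to $t=d(y,c(t))$ and the lower bound to $s=d(y,c(s))$. To get \eqref{eq:straight}, apply the upper bound to $T$ and the lower bound to $s$ and to $T-s$.
\end{proof}

Near another wire the sawtooth pattern may be lost. There we control the direction of $c$ instead.

\begin{lemma}\label{lem:wire}
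Suppose $z(x)/R\to p_i$ with $i\notin\{0,j\}$, and $w(T)\to w_\infty$.
\begin{enumerate}
\item[(a)] If $w_\infty=0$, then $z'(T)-\nabla\rho_j(z(T))\to0$.
\item[(b)] If $w_\infty\ne0$, then we are in the Euclidean case, and $\theta(x)\,w_\infty>0$ for all large $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\tau>0$ and consider the interval $[T-\tau\sqrt R,T]$. There $c$ is in the chamber, and $\rho_j$ has Hessian $O(1/R)$. By \eqref{eq:slow} and Gronwall's inequality, $w=o(1)$ on this interval. So $\rho''=o(\kappa)$, and therefore $\rho'=\rho'(T)+o(1)$. Also $|\theta'|/R\le|w|=o(1)$. Now \eqref{eq:excess} gives
\[
\tau\big(1-\rho'(T)\big)\le C+o(1),
\]
where $C$ does not depend on $\tau$. Hence $\rho'(T)\to1$. Since $|z'|\le1$, the claim follows.

(b) Put $s=T-\sqrt R$. By \eqref{eq:slow}, for large $R$ the function $w$ has the sign of $w_\infty$ on $[s,T]$, and $|w|\ge|w_\infty|/3$ there. So $|z'|\le1-\delta$ on $[s,T]$ for a fixed $\delta>0$. In the closed case this contradicts \eqref{eq:excess}.

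In the Euclidean case, suppose $\theta(T)w_\infty\le0$. Then $\theta(T)/\theta(s)\in[0,1)$. Form a new path by multiplying the $\theta$-coordinate of $c|_{[0,s]}$ by this ratio, and then following $z|_{[s,T]}$ at constant $\theta$. It starts within $o(1)$ of $y$ and ends at $x$.

The rescaling can increase the speed only on the lenses, and there by $O(1/\lambda)$. The function $1-|\theta'|/R$ is non-negative, is at least $\frac12$ on the lenses, and has integral $O(R)$ by \eqref{eq:excess}. So $c$ spends time $O(R)$ on the lenses. The new path therefore has length at most
\[
s+O(R/\lambda)+(1-\delta+o(1))\sqrt R .
\]
As $R/\lambda=o(\sqrt R)$, this is less than $T$ for large $R$, contradicting minimality.
\end{proof}

Away from the wires and their shadows, the geodesic acquires the slope of its own sawtooth function. Let $s_1$ be the first time at which $c$ is in the core, with $s_1=T$ if there is no such time.

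\begin{lemma}\label{lem:lens}
Suppose $z(x)/R\to p\notin\{p_1,\dots,p_N\}$, and $j$ is not shadowed at $p$. Put $\theta_1=\theta(s_1)$. Then
\[
J(s_1)=\varphi_j'(\theta_1)+o(1).
\]
If $c$ meets the core, then moreover
\begin{equation}\label{eq:entry}
s_1\ge\rho_j(z_0)+\varphi_j(\theta_1)-o(1),
\end{equation}
and after time $s_1$ we have $V=0$ and $\ell=R$ whenever $c$ is in the chamber.
\end{lemma}

\begin{proof}
For large $R$, the geodesic avoids the region $\rho_i\le2\lambda$ for every $i\notin\{0,j\}$. Otherwise \eqref{eq:straight} would place $p_i$ on a minimizing geodesic from $p_j$ to $p$. So $V=\varphi_j(\theta)b(\rho)$ along $c$.

Let $s_0$ be the first time with $\rho=\lambda$. Up to this time $J$ is constant, and $|J|\le\ell(y)\le2/R$.

We claim that $\rho>\lambda/2$ after $s_0$. If $t$ were the first later time with $\rho=\lambda/2$, then $\ell=R$ and $|\theta'|\le1/R$ on the part of $[s_0,t]$ spent in the chamber. By \eqref{eq:excess}, we would get
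\[
(1-R^{-2})(t-s_0)\le-\lambda/2+O(\sqrt R)<0,
\]
which is absurd. Thus $\ell=R$ on $[s_0,s_1]$. Using \eqref{eq:excess} again,
\[
s_1-s_0=O(R),\qquad\int_{s_0}^{s_1}(1-\rho')\,ds=O(\sqrt R).
\]
Since $\rho(s_1)$ is of order $R$ and $b=O(1/\lambda)$, it follows that
\begin{equation}\label{eq:b}
\int_{s_0}^{s_1}b(\rho)\rho'\,ds=1,\qquad\int_{s_0}^{s_1}b(\rho)(1-\rho')\,ds=o(1).
\end{equation}
In particular, $\int_{s_0}^{s_1} b(\rho)\,ds=1+o(1)$. By \eqref{eq:geo}, $J$ is then bounded on $[s_0,s_1]$. Hence $\theta'=J/R^2=O(R^{-2})$, and $\theta=\theta_1+o(1)$ on this interval.

Next, $\rho'^2\le(1+V)|z'|^2\le1$, which implies $\big|(1+V)|z'|^2-\rho'\big|\le1-\rho'$. So \eqref{eq:geo} and \eqref{eq:b} give
\[
J(s_1)=J(s_0)+\int_{s_0}^{s_1}\varphi_j'(\theta)\,b(\rho)\,(1+V)|z'|^2\,ds=\varphi_j'(\theta_1)+o(1).
\]

Suppose that $c$ meets the core. Since $\varphi_j\ge0$,
\[
s_1\ge\int_0^{s_1}|z'|\,ds+\int_{s_0}^{s_1}\varphi_j(\theta)\,b(\rho)\,|\rho'|\,ds\ge\rho_j(z_0)+\varphi_j(\theta_1)-o(1).
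\]
Finally, \eqref{eq:excess} gives $\rho\ge\rho_j(z_0)-O(1)>2\lambda$ after time $s_1$, which proves the last claim.
\end{proof}

\subsection{Choosing the halfspaces}

\begin{proof}[Proof for Proposition \ref{prop:sources}]
We show that the metric $g$ works with $K=k+4$ when $R$ is large. If not, there is a sequence $R\to\infty$ with points $x=x_R$ at which no vector $u$ works.

In the Euclidean case we must have $|z(x)|\le2R$. Indeed, at any other point, all geodesics from the sets $Y_j$ arrive along straight segments leaving this cylinder, and the outward radial vector works. In both cases, pass to a subsequence with $z(x)/R\to p$.

We will give a vector $u$ at $x$ and a fixed set of at most $K$ exceptional indices. For every other $j$, and every choice of the points $y\in Y_j$ and the geodesics $c$, we will show that $\liminf\langle c'(T),u\rangle>0$. Since the choices are arbitrary, $Y_j\subset H_x(u)$ for all these $j$ once $R$ is large. This is the desired contradiction.

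\medskip
\emph{Case 1: $p=p_i$ with $i\ge1$.} The only exceptional index is $i$. In the Euclidean case, let $\epsilon\in\{-1,0,1\}$ be the sign of $\theta(x)$, which we may assume is constant. In the closed case, let $\epsilon=0$. Choose unit vectors $e$ tangent to $B$ at $z(x)$ that converge to $e_i$.

Consider the set of all limit points of the pairs $\big(\langle z'(T),e\rangle_{g_B},\,\epsilon w(T)\big)$, over all $j\neq i$ and all choices of $y$ and $c$. It is a compact subset of $\R^2$. By Lemmas \ref{lem:wire} and \ref{lem:points}(b), each of its points $(t_1,t_2)$ has either $t_2>0$, or $t_2=0$ and $t_1>0$. By compactness, there is $\delta>0$ such that $\delta t_1+t_2>0$ on the whole set. As $V=o(1)$, the vector $u=\delta e+\epsilon\,\partial_\theta/\ell$ works.

\medskip
\emph{Case 2: $p\notin\{p_1,\dots,p_N\}$, Euclidean case.} Exclude the indices shadowed at $p$, of which there are at most four. Exclude also the index, if there is one, for which \eqref{eq:saw} fails at $t=\theta(x)$; we may assume it does not depend on $R$. For the other indices, Lemma \ref{lem:lens} gives $\langle c'(T),\partial_\theta\rangle=1+o(1)$. Take $u=\partial_\theta$.

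\medskip
\emph{Case 3: $p\notin\{p_1,\dots,p_N\}$, closed case.} We may assume that $\pi(x)\to q$, and that $x$ is in the exterior either for all $R$ or for none. Take $u=v$ in the first situation and $u=\partial_\theta$ in the second. Exclude the indices shadowed at $p$ and the at most $k$ indices for which \eqref{eq:psi} fails at $q$. Let $j$ be any other index. By splitting the sequence, we may assume that $c$ meets the core either always or never.

If $c$ never meets the core, then $\gamma(\theta_1)=\pi(x)\to q$. Lemma \ref{lem:lens} gives
\[
\langle c'(T),u\rangle=\varphi_j'(\theta_1)+o(1)\ge\eta-L-o(1),
\]
which suffices by \eqref{eq:L}.

Now suppose that $c$ meets the core. We first show that it spends little time there. Put $\Psi=\psi_j\circ\pi$ and $D=\rho_j(z_0)$. To reach a point $x'$ of the collar from $y$, follow the $j$-th wire to $\theta(x')$, and then move toward $z_0$ at constant $\theta$. By Lemma \ref{lem:points}(a), this path crosses only the $j$-th lens, which adds exactly $\varphi_j(\theta(x'))$ to its length. With (G1), we obtain
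\[
d(y,x')\le D+\Psi(x')+o(1)\qquad\text{for $x'$ in the collar.}
\]
Every point of the exterior is joined to the collar by a path in the exterior of length at most $L$. Hence
\[
d(y,x')\le D+\Psi(x')+2L+o(1)\qquad\text{for $x'$ in the exterior.}
\]
By (G3) and Lemma \ref{lem:lens}, the function $\Psi\circ c$ is $\frac12$-Lipschitz on $[s_1,T]$. Its value at $s_1$ is $\varphi_j(\theta_1)$. So for $s\ge s_1$, inequality \eqref{eq:entry} gives
\[
D+\Psi(c(s))\le s_1+\tfrac12(s-s_1)+o(1).
\]
Since $s=d(y,c(s))$, we conclude that
\begin{equation}\label{eq:short}
s-s_1\le
\begin{cases}
o(1)&\text{if $c(s)$ is in the collar,}\\
4L+o(1)&\text{if $c(s)$ is in the exterior.}
\end{cases}
\end{equation}

Let $s_2$ be the last time at which $c$ is in the collar, so that $s_2-s_1=o(1)$. The quantity $J=\langle c',\partial_\theta\rangle$ has derivative $\frac12(\mathcal L_{\partial_\theta}g)(c',c')$. By (G2) and Lemma \ref{lem:lens},
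\[
\theta(s_2)=\theta_1+o(1),\qquad J(s_2)=\varphi_j'(\theta_1)+o(1).
\]

Suppose $x$ is not in the exterior. Then either $s_2=T$, or $c$ remains in the chamber after $s_2$, for a time $O(R)$. During that time $J$ is constant and $\theta'=J/R^2$. So $\theta(x)=\theta_1+o(1)$ and $\gamma(\theta_1)\to q$. As before, $\langle c'(T),\partial_\theta\rangle\ge\eta-L-o(1)$.

Suppose finally that $x$ is in the exterior. Then $c|_{[s_2,T]}$ is a $g_0$-geodesic of length at most $4L+o(1)$, by \eqref{eq:short}. In particular, $\gamma(\theta_1)$ is within $5L<r$ of $q$ for large $R$, so $\varphi_j'(\theta_1)\ge\eta-L$. At $c(s_2)$ we have $|\partial_\theta-v|\le L+o(1)$. After time $s_2$, the derivative of $\langle c',v\rangle$ is at least $-C_0$. Therefore
\[
\langle c'(T),v\rangle\ge\eta-2L-4C_0L-o(1),
\]
and the right side has a positive limit by \eqref{eq:L}.
\end{proof}

\appendix
\section{Vector Fields and Dense Curves}\label{app}

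We use three standard results.
\begin{itemize}
\item (Poincar\'e--Hopf.) If a compact manifold has a vector field without zeros that points outward along the boundary, then its Euler characteristic is zero \cite{Milnor}.
\item (Hopf.) A closed connected manifold with Euler characteristic zero has a vector field without zeros \cite{Hopf}.
\item (Gromov's convex integration theorem \cite{Gromov,EM}.) Let $E\to M$ be a vector bundle, and let $\mathcal R$ be an open subset of the jet bundle $J^1E$. A \emph{principal subspace} consists of the jets at one point with a given value and a given derivative along a fixed tangent hyperplane. Suppose that $\mathcal R$ is \emph{ample}: for every principal subspace $P$, each component of $\mathcal R\cap P$ has convex hull $P$. If $\mathcal R\to M$ has a continuous section, then $E$ has a smooth section whose $1$-jet lies in $\mathcal R$.
\end{itemize}

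The first step of the next proof is a known result of Asimov \cite{Asimov} and Gromov. We include the argument to make clear that orientability is not needed. The second step is the usual proof that volume-preserving flows are chain transitive.

\begin{lemma}\label{lem:curve}
Let $M$ be a closed manifold of dimension $n\ge3$ with $\chi(M)=0$. There are a metric $g_0$ and a unit vector field $v$ with the following property. For every $L>0$, there is an embedded closed unit speed curve $\gamma$ with trivial normal bundle that satisfies $|\gamma'-v|\le L$ and passes within $L$ of every point.
\end{lemma}

\begin{proof}
Fix an auxiliary metric, with codifferential $d^*$. Let $E=\Lambda^2T^*M$, and let $\mathcal R$ consist of the jets of $2$-forms $\alpha$ with $d^*\alpha\ne0$. On a principal subspace whose hyperplane has normal $\xi$, the value of $d^*\alpha$ varies by contractions of arbitrary $2$-forms with $\xi$. These contractions form a space of dimension $n-1$. So the complement of $\mathcal R$ in the principal subspace is either empty or an affine subspace of codimension $n-1\ge2$. Thus $\mathcal R$ is ample.

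The bundle map $J^1E\to T^*M$ induced by $d^*$ is onto, so Hopf's theorem gives a continuous section of $\mathcal R$. By Gromov's theorem, there is a smooth $\alpha$ such that $d^*\alpha$ has no zeros. Let $v$ be the vector field dual to $d^*\alpha$. As $d^*d^*=0$, its flow preserves the auxiliary volume. Rescale the auxiliary metric conformally to a metric $g_0$ with $|v|=1$.

Fix $\delta>0$. Call a smooth curve $\sigma$ a \emph{$\delta$-orbit} if $|\sigma'-v|<\delta$ everywhere and $\sigma'=v$ near its endpoints. Such curves can be concatenated. Fix $q\in M$, and let $U$ be the set of endpoints of $\delta$-orbits of positive duration that start at $q$. This set is open and non-empty.

Let $\Phi$ be the time-one map of the flow. By compactness, there is $\varepsilon>0$ such that, for any $q'$, every point within $\varepsilon$ of $\Phi(q')$ is the endpoint of a $\delta$-orbit starting at $q'$. Hence $\Phi(\overline U)\subset U$. Since $\Phi$ preserves volume, the open set $U\setminus\Phi(\overline U)$ has measure zero, and so it is empty. Thus $U=\Phi(\overline U)$ is also closed, and $U=M$.

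It follows that there is a closed $\delta$-orbit through all the points of a finite $\delta$-net. Traverse it twice, so that it preserves orientation. Since $n\ge3$, a $C^1$-small perturbation makes it embedded, and its normal bundle is then trivial. For small $\delta$, its arclength parametrization has the required properties.
\end{proof}

\end{document}
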